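\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\gm{\mathbb G_{\mathrm m}}
\renewcommand\phi{\varphi}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Pic{Pic}
\newcommand\ad{\mathrm{ad}}
\newcommand\fm{\mathfrak m}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\bL{\mathbf L}
\newcommand\bU{\mathbf U}
\newcommand\bZ{\mathbf Z}
\newcommand\bx{\mathbf x}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
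\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[A short proof of Nisnevich purity]{A short proof of Nisnevich purity for torsors over rings containing an infinite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a regular semilocal domain $R$ over an infinite field, an element $f\in R$ lying in the square of no maximal ideal, and a reductive $R$-group scheme $\bG$ whose simple factors are isotropic. Fedorov proved that generically trivial $\bG$-torsors over $R_f$ are trivial, as predicted by Nisnevich. We give a short proof of this theorem.

We write down a relative curve on which inverting the constant $f$ removes the divisor where the torsor is undefined. This leads directly to a torsor on the whole affine line over $R_f$, to which a theorem of Horrocks type applies. A proof of the latter is included. No case of the Grothendieck--Serre conjecture is assumed, apart from the classification of torsors on the projective line over a field.
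\end{abstract}

\maketitle

\section{Introduction and main results}

According to a conjecture of Grothendieck and Serre, a generically trivial torsor under a reductive group scheme $\bG$ over a regular local ring $(R,\fm)$ is trivial. This is known for rings containing a field~\cite{FP,Pan}. Nisnevich~\cite[Conj.~1.3]{Nis} predicted the same for torsors defined only over $R_f$, where $f\notin\fm^2$.

For $\GL_n$ the prediction is a question of Quillen, which Bhatwadekar and Rao~\cite{BR} answered for local rings of varieties. Fedorov~\cite[Thms.~1 and~2]{Fed} proved it for semilocal rings containing an infinite field when $\bG$ satisfies an isotropy condition, and showed that it fails without one. \v{C}esnavi\v{c}ius~\cite[Thm.~1.3]{CesDiv} then allowed finite fields and required isotropy only over $R/fR$. Recently Liu~\cite[Thm.~1.12]{Liu} treated smooth divisors on smooth schemes over semilocal Dedekind rings.

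The purpose of this article is to give a simpler proof of Fedorov's theorem.

\subsection{Notations and conventions}\label{sect:Not}
Groups act on torsors on the right. For an $R$-scheme $T$ and $f\in R$ we put $T_f:=T\times_RR_f$. A torsor over $A[t]$ is \emph{constant} if it is a pullback from $A$. The pullback of a torsor $\cF$ over $A[t]$ along $t\mapsto t^n$ is denoted by $\cF^{(n)}$.

Throughout, $k$ is an infinite field. Given finitely many extensions $\kappa$ of $k$ and a non-empty open subset of each $\A^m_\kappa$, some point of $k^m$ lies in all these subsets. Thus a \emph{general} choice of constants in $k$ can be made for all closed fibers over a semilocal $k$-scheme at once.

We use Nisnevich gluing in the following standard form (cf.~\cite[Prop.~2.6]{CTO}). Let $\tau\colon V\to T$ be an \'etale morphism of Noetherian schemes that is an isomorphism over a closed subscheme $Z\subset T$, and let $\bG$ be a reductive $T$-group scheme. Then a $\bG$-torsor over $V$ trivial away from $\tau^{-1}(Z)$ is the pullback of a $\bG$-torsor over $T$ trivial away from $Z$.

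\subsection{The purity theorem}
An adjoint semisimple group scheme $\bH$ over a connected scheme $U$ is a product of Weil restrictions of simple adjoint group schemes $\bH_i$ over connected finite \'etale covers $U_i\to U$, see~\cite[Exp.~XXIV, Prop.~5.10]{SGA3}.

\begin{definition}[{\cite[Sect.~1.2]{Fed}}]\label{def:Iso}
The group scheme $\bH$ is \emph{strongly locally isotropic} if, Zariski locally on $U$, each of these Weil restrictions contains a copy of $\gm$.
\end{definition}

If $U$ is regular, then the $U_i$ are integral, so the property is inherited by non-empty open subschemes and by local rings of $U$.

\begin{theorem}\label{th:Main}
Let $R$ be a regular semilocal domain over an infinite field $k$, and let $f\in R$ lie in the square of no maximal ideal. Suppose that $\bG$ is a reductive $R$-group scheme whose adjoint group $\bG^{\ad}$ is strongly locally isotropic over $R$, or merely over $R_f$. Then every generically trivial $\bG$-torsor over $R_f$ is trivial.
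\end{theorem}

With isotropy over $R$, this is~\cite[Thm.~1]{Fed}. It follows at once from the next two theorems, the second being applied to $A=R_f$. The first one needs no isotropy.

\begin{theorem}\label{th:Line}
Let $R$ and $f$ be as in Theorem~\ref{th:Main}, let $\bG$ be any reductive $R$-group scheme, and let $\cE$ be a generically trivial $\bG$-torsor over $R_f$. Then there are a monic polynomial $h\in R[t]$ with $h(1)\in R^\times$ and a $\bG$-torsor $\cF$ over $R_f[t]$ such that $\cF$ is trivial over $R_f[t]_h$ and $\cF|_{t=0}\simeq\cE$.
\end{theorem}

\begin{theorem}\label{th:Horrocks}
Let $A$ be a regular domain containing a field, and let $\bG$ be a reductive $A$-group scheme with $\bG^{\ad}$ strongly locally isotropic. Let $h\in A[t]$ be monic with $h(1)\in A^\times$. If a $\bG$-torsor $\cF$ over $A[t]$ is trivial over $A[t]_h$, then $\cF|_{t=0}$ is trivial.
\end{theorem}

We prove Theorem~\ref{th:Line} in Section~\ref{sect:Line}. Theorem~\ref{th:Horrocks} is known: it is a special case of~\cite[Thm.~4.2]{CF}, see also~\cite[Thm.~5]{FedGS}. Both~\cite{Fed} and~\cite{CesDiv} quote a result of this kind. We prove it in Section~\ref{sect:Horrocks}, so that the entire argument can be checked here.

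\subsection{Comparison with earlier proofs}
In~\cite{Fed} and~\cite{CesDiv}, a smooth model of $\Spec R$ is fibered into curves so that the divisor $\{f=0\}$ is finite and \'etale over the base. One arrives at a torsor over $\A^1_R-D$, with $D$ finite \'etale over $R$, and it remains to deal with $D$. In~\cite{Fed} this takes an induction on the degree of $D$, a further change of the curve making $D$ defined over $k$, and the Grothendieck--Serre theorem in families, whose proof runs the geometric construction a second time. The argument of~\cite{CesDiv} refines this plan.

Here the divisor is placed in the fibers over $\{f=0\}\subset\Spec R$. There is then no $D$, and all three steps disappear. Moreover, the curve is given by the explicit equations~\eqref{eq:Curve}, so we need not compactify the model. This construction, Proposition~\ref{pr:Curve}, is the new part of the proof. We do not treat finite fields, isotropy only over $R/fR$, or mixed characteristic.

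The idea of using $f$ as a coordinate goes back, for vector bundles, to~\cite{BR}. Panin and Stavrova~\cite[Thm.~3.4]{PS} use it for constant groups in dimension three. Guo and Liu~\cite[Thm.~1.6]{GL} assume isotropy over $R_f$, as we do. In their work $f$ comes from a base Pr\"ufer ring, and either the group is constant or the model is smooth and projective. Our passage from a curve to the affine line is the usual one~\cite{CTO,PSV,FP,CesQS}.

The main results we quote are Popescu's theorem, Quillen patching, the classification of torsors on the projective line over a field, and the structure theory of reductive groups. They are stated where they are used.

\section{Proof of Theorem~\ref{th:Line}}\label{sect:Line}

We construct the curve in Section~\ref{sect:Curve} and transfer the torsor to it in Section~\ref{sect:Transfer}. The remaining two steps, which make the group scheme constant and descend to the affine line, do not involve $f$.

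\subsection{A curve through a given point}\label{sect:Curve}

\begin{proposition}\label{pr:Curve}
Let $X$ be a smooth affine scheme of pure dimension $n+1\ge2$ over a subfield $k_0\subset k$. Let $y_1,\dots,y_n\in k_0[X]$ have linearly independent differentials at every point, and let $Y\subset X$ be a closed subscheme with
\[
 \dim Y\le n,\qquad \dim(Y\cap\{y_1=0\})\le n-1.
\]
Let $R$ be a Noetherian semilocal $k$-algebra and let $r\in X(R)$. Then there is a closed subscheme $C\subset X_R$ containing the section $r$ such that
\begin{enumerate}
\item[(i)] the restriction of $y_1$ to $C$ divides the constant $y_1(r)\in R$;
\item[(ii)] $C\cap Y_R$ is finite over $R$;
\item[(iii)] $C$ is $R$-smooth of relative dimension one at all points of its closed fibers.
\end{enumerate}
\end{proposition}

We perturb the equations $y_i=y_i(r)$ by high powers, in the spirit of Nagata's proof of Noether normalization. The use of $p$-th powers to preserve differentials is familiar from~\cite{Ked,Ach}.

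\begin{proof}
\emph{Step 1. The equations.} By Noether normalization, there is a morphism $a=(a_1,\dots,a_n)\colon X\to\A^n_{k_0}$ that is finite on $Y$. The image of $Y\cap\{y_1=0\}$ has dimension less than $n$, so a non-constant polynomial $P$ vanishes on it. After Nagata's change of variables $a_i\mapsto a_i-a_1^{e_i}$ for $i\ge2$ and a rescaling of $P$, we may assume that $P$ is monic in the first variable. By the Nullstellensatz, a positive power of $P(a)$ agrees on $Y$ with some $b_1\in y_1k_0[X]$. Put $b_i:=a_i$ for $i\ge2$. Then $(b_1,\dots,b_n)$ is still finite on $Y$. Set
\[
 \rho_i:=b_i\cdot(b_i-b_i(r))\in\cO(X_R).
\]
All the $\rho_i$ vanish on $r$, and $y_1$ divides $\rho_1$. As $b_i$ is integral over $R[\rho_i]$, the ring $\cO(Y_R)$ is a finite module over $R[\rho_1,\dots,\rho_n]$.

For $N\ge2$ and $c_1,\dots,c_n\in k^\times$, define $C\subset X_R$ by
\begin{equation}\label{eq:Curve}
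 y_i+c_i\rho_i^N=y_i(r),\qquad i=1,\dots,n.
\end{equation}
Then $C$ contains $r$, and the first equation gives~(i).

\emph{Step 2. Finiteness.} Choose generators $v_1,\dots,v_m$ of the module $\cO(Y_R)$ and write
\[
 (y_i(r)-y_i)v_j=\sum_lP_{ijl}(\rho_1,\dots,\rho_n)v_l
\]
with polynomials $P_{ijl}$ over $R$. Fix $N\ge2$ larger than all their total degrees, and divisible by the characteristic of $k$ if the latter is positive. On $C\cap Y_R$ we have
\[
 \rho_i^Nv_j=c_i^{-1}\sum_lP_{ijl}(\rho_1,\dots,\rho_n)v_l.
\]
Hence an element $\rho_1^{\alpha_1}\cdots\rho_n^{\alpha_n}v_j$ with some $\alpha_i\ge N$ is an $R$-linear combination of such elements of smaller total degree. The finitely many elements with all $\alpha_i<N$ therefore span $\cO(C\cap Y_R)$ over $R$. This proves~(ii) for every choice of the $c_i$.

\emph{Step 3. Smoothness.} Put $\phi_i:=y_i+c_i\rho_i^N-y_i(r)$, and let $\kappa$ be the residue field of a maximal ideal of $R$. By the Jacobian criterion, we need the $d\phi_i$ to be independent on $X_\kappa$ at every point of $C_\kappa$. In positive characteristic this holds because $d\phi_i=dy_i$.

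In characteristic zero, regard the $c_i$ as coordinates on $\A^n_\kappa$, and let $\cC\subset X_\kappa\times_\kappa\A^n_\kappa$ be the zero scheme of the $\phi_i$. Now
\[
 d\phi_i=dy_i+\rho_i^{N-1}(Nc_i\,d\rho_i+\rho_i\,dc_i).
\]
Suppose that $\sum u_i\,d\phi_i=0$ at some point. The coefficient of $dc_i$ shows that $u_i\rho_i=0$ there. Since $N\ge2$, we get $\sum u_i\,dy_i=0$, so all $u_i$ vanish. Thus $\cC$ is smooth of pure dimension $n+1$. By generic smoothness, its fiber $C_\kappa$ over a general $(c_1,\dots,c_n)\in(k^\times)^n$ is a smooth curve. The $n$ equations of this curve in $X_\kappa$ then have independent differentials along it, as required.
\end{proof}

\subsection{Transferring the torsor to the curve}\label{sect:Transfer}
For the rest of Section~\ref{sect:Line}, let $R$, $f$, $\bG$, and $\cE$ be as in Theorem~\ref{th:Line}.

\begin{proposition}\label{pr:Data}
There are:
\begin{enumerate}
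\item[(i)] a smooth affine $R$-curve $C$ with a section $s\in C(R)$;
\item[(ii)] an $R$-finite closed subscheme $Z\subset C$ through which $s$ factors;
\item[(iii)] a reductive $C$-group scheme $\bG'$ with an isomorphism $s^*\bG'\simeq\bG$;
\item[(iv)] a $\bG'$-torsor $\cE'$ over $C_f$, trivial over $C_f-Z_f$, whose pullback along $s|_{R_f}$ is isomorphic to $\cE$.
\end{enumerate}
\end{proposition}

By \emph{shrinking} $C$ we mean replacing it with an affine open neighborhood of $Z$. Every open subset containing the closed points of $Z$ contains such a neighborhood.

\begin{proof}
Choose a non-zero $g\in R$ such that $\cE$ is trivial over $R_{fg}$. The prime field $k_0\subset k$ is perfect, so by Popescu's theorem~\cite[Tag~07GC]{SP} the regular ring $R$ is a filtered colimit of smooth $k_0$-algebras. Hence there are a smooth integral affine $k_0$-scheme $X$ and a point $r\in X(R)$ such that $f$, $g$, $\bG$, and $\cE$ are the pullbacks of functions $y_1,z\in k_0[X]$, a reductive $X$-group scheme $\bG_X$, and a $\bG_X$-torsor $\cE_X$ over $X_{y_1}$ that is trivial over $X_{y_1z}$. Let $\bx\subset X$ be the image of the set of closed points of $\Spec R$. We are free to replace $X$ with an affine neighborhood of $\bx$.

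If $y_1$ vanishes at $x\in\bx$, then $y_1\notin\fm_x^2$ by the hypothesis on $f$. Since $k_0$ is perfect, $dy_1$ is non-zero at $x$. To get this at the other points of $\bx$ too, replace $X$ with $X\times\gm^2$, the point $r$ with $(r,1,1)$, and $y_1$ with $wy_1$, where $w$ is the first coordinate of $\gm^2$. Indeed, $d(wy_1)=w\,dy_1+y_1\,dw$. This also ensures that $\dim X=n+1\ge2$.

Applying the Chinese Remainder Theorem to the squares of the maximal ideals of the semilocal ring $\cO_{X,\bx}$, choose $y_2,\dots,y_n$ so that $dy_1,\dots,dy_n$ are independent at the closed points of this ring. After passing to a neighborhood of $\bx$, the $y_i$ are regular and their differentials are independent on all of $X$. Let $Y$ be the closure in $X$ of $\{z=0\}\cap X_{y_1}$. Then $\dim Y\le n$, and no irreducible component of $Y$ lies in $\{y_1=0\}$. So Proposition~\ref{pr:Curve} applies.

Let $C\subset X_R$ be the resulting subscheme, let $s$ be the section given by $r$, and put $Z:=(C\cap Y_R)\cup s(\Spec R)$. This scheme is $R$-finite, so its closed points lie in the closed fibers of $C$. After shrinking, $C$ is therefore a smooth $R$-curve. On $C$ the function $y_1$ divides $y_1(r)=f$. Thus the projection $C\to X$ sends $C_f$ into $X_{y_1}$, and it sends $C_f-Z_f$ into $X_{y_1}-Y=X_{y_1z}$. We take for $\bG'$ and $\cE'$ the pullbacks of $\bG_X$ and $\cE_X$.
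\end{proof}

\subsection{Making the group scheme constant}

\begin{proposition}\label{pr:Constant}
In Proposition~\ref{pr:Data} one can arrange that $\bG'=\bG_C$ and that the isomorphism in~{\rm(iii)} is the identity.
\end{proposition}

This rests on a known lemma, see~\cite[Prop.~5.1]{PSV} and~\cite[Sect.~6.2]{CesProb}. The usual method, to compactify a scheme of isomorphisms and apply Bertini's theorem, is brief over an infinite field.

\begin{lemma}\label{lm:Equate}
Let $W$ be the spectrum of a regular semilocal domain over $k$, and let $\Delta\subset W$ be a non-empty connected closed subscheme. Let $\bG_1$ and $\bG_2$ be reductive $W$-group schemes with an isomorphism $\iota\colon\bG_1|_\Delta\to\bG_2|_\Delta$. Then there are a finite \'etale $W$-scheme $W'$, a $W$-morphism $\Delta\to W'$, and an isomorphism $\bG_1|_{W'}\to\bG_2|_{W'}$ whose pullback to $\Delta$ is $\iota$.
\end{lemma}

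\begin{proof}
The group scheme $\bH:=\bG_1^{\ad}$ acts freely on $I:=\Isom(\bG_1,\bG_2)$, and $I/\bH$ is an \'etale locally constant $W$-scheme~\cite[Exp.~XXIV, Sect.~1]{SGA3}. As $W$ is normal, the connected components of $I/\bH$ are finite \'etale over $W$, see~\cite[Exp.~X, Cor.~5.14]{SGA3}. Replace $W$ with the component through which $\iota$ factors. The preimage of the tautological section of $I/\bH$ is now an $\bH$-torsor $J\subset I$ with $\iota\in J(\Delta)$. Let $d$ be its relative dimension. If $d=0$, we take $W'=J$, so assume that $d>0$.

Differentiation maps $J$ to $\Hom(\Lie\bG_1^{\ad},\Lie\bG_2^{\ad})\simeq\A^m_W$. \'Etale locally on $W$, and up to a linear change of coordinates, this map is a base change of the adjoint representation $H_0\to\End(\Lie H_0)$ of a split adjoint $k$-group $H_0$. That representation is faithful and has determinant one, so it is a closed embedding. Hence $J$ is closed in $\A^m_W$. Let $J_\infty$ be the intersection of its closure in $\P^m_W$ with the hyperplane at infinity. Closures commute with flat base change, so the fibers of $J_\infty$ have dimension less than $d$. Translating by a point of $\A^m(W)$ that extends $\iota$, we may assume that $\iota$ is the zero section over $\Delta$.

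Let $q_1,\dots,q_d$ be general polynomials over $k$ in $m$ variables, of degree at most two and without constant term. Then $W':=J\cap\{q_1=\dots=q_d=0\}$ contains $\iota$. We only have to show that $W'$ is finite and \'etale over $W$.

The quadratic parts of the $q_i$ have no common zero on the closed fibers of $J_\infty$, and so, by properness, none on $J_\infty$. Thus $W'$ is closed in both $\P^m_W$ and $\A^m_W$, which makes it finite. For \'etaleness, it suffices that on each closed fiber of $J$ the $dq_i$ be independent at the common zeros of the $q_i$. At the origin this holds because the linear parts are general. At any other geometric point, polynomials of our form realize all $1$-jets, so the tuples vanishing there with dependent differentials have codimension $d+1$. The point varies in dimension $d$, so a general tuple avoids all these loci.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:Constant}]
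Replace the regular scheme $C$ with its connected component containing $s$, and restrict the other data to it. Let $W$ be the semilocal scheme of $C$ at the closed points of $Z$. Apply Lemma~\ref{lm:Equate} to $\Delta=s(\Spec R)$, the group schemes $\bG'_W$ and $\bG_W$, and the isomorphism in~(iii). After shrinking $C$, the scheme $W'$ extends to a finite \'etale $C$-scheme $C'$, and the isomorphism extends to $C'$. Now replace $C$ with $C'$, the section $s$ with its lift, and $Z$ and $\cE'$ with their pullbacks.
\end{proof}

\subsection{Descent to the affine line}
We can now prove Theorem~\ref{th:Line}. Take $C$, $s$, $Z$, and $\cE'$ as in Proposition~\ref{pr:Constant}, and let $\Spec Q$ be the first infinitesimal neighborhood of $Z$ in $C$.

The finite $R$-algebra $Q$ is generated by one element. Indeed, let $\kappa$ be the residue field of a maximal ideal of $R$. Since $C$ is a smooth curve, $Q\otimes_R\bar\kappa$ is a product of algebras of the form $\bar\kappa[\epsilon]/(\epsilon^m)$, so it has a generator. Being a generator is an open condition and $\kappa$ is infinite, so $Q\otimes_R\kappa$ has one as well. The Chinese Remainder Theorem and Nakayama's Lemma then give a generator of $Q$.

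Lift this generator to $\tau\in\cO(C)$, and subtract a constant so that $s^*\tau=0$. The morphism of smooth curves $\tau\colon C\to\A^1_R$ is a closed embedding on $\Spec Q$. It is therefore unramified, hence \'etale, along $Z$. Shrinking $C$, we make it \'etale everywhere. It maps $Z$ isomorphically onto a closed subscheme $Z'\subset\A^1_R$. Being the image of a section of the separated \'etale morphism $\tau^{-1}(Z')\to Z'$, the scheme $Z$ is open and closed in $\tau^{-1}(Z')$. Shrinking $C$ again, we get $\tau^{-1}(Z')=Z$.

Now invert $f$. By Nisnevich gluing (Section~\ref{sect:Not}), $\cE'$ is the pullback of a $\bG$-torsor $\cF$ over $R_f[t]$ that is trivial away from $Z'_f$. Since $s^*\tau=0$, we have $\cF|_{t=0}\simeq\cE$. As $Z'$ is $R$-finite, some monic $h\in R[t]$ vanishes on it. For a general $c\in k^\times$ we have $h(c)\in R^\times$. Substituting $ct$ for $t$, and rescaling $h$ to keep it monic, we achieve $h(1)\in R^\times$. \qed

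\section{Proof of Theorem~\ref{th:Horrocks}}\label{sect:Horrocks}

We follow the method of~\cite{PSV,FP,FedGS,CF}: extend the torsor to the projective line and modify the extension by unipotent elements until its closed fiber is trivial. The substitution $t\mapsto t^n$ is also used in~\cite{FedGS,CF}. The local statement is as follows.

\begin{proposition}\label{pr:Local}
Let $B$ be a Noetherian local ring containing a field, and let $\bH$ be a strongly locally isotropic adjoint $B$-group scheme. Let $\cF$ be an $\bH$-torsor over $B[t]$ that becomes trivial after inverting a monic polynomial. Then $\cF^{(n)}$ is constant for some $n\ge1$.
\end{proposition}

To globalize it we use Quillen patching~\cite[Thm.~3.2.5]{AHW}: a torsor over $A[t]$ under a smooth closed subgroup scheme of $\GL_{m,A}$ is constant if it is constant over $A_\fm[t]$ for all maximal ideals $\fm\subset A$. This applies to adjoint group schemes, since their adjoint representations are closed embeddings.

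\begin{proof}[Derivation of Theorem~\ref{th:Horrocks} from Proposition~\ref{pr:Local}]
Let $\cF_{\ad}$ be the $\bG^{\ad}$-torsor induced by $\cF$. Every $\cF_{\ad}^{(n)}$ is trivial at $t=1$, so it is trivial wherever it is constant. By the proposition, for each maximal ideal $\fm\subset A$ some $\cF_{\ad}^{(n)}$ is trivial over $A_\fm[t]$. It is then trivial over $A_g[t]$ for some $g\notin\fm$, and the same holds for all multiples of $n$. By quasi-compactness, a single $n$ serves all $\fm$. Quillen patching shows that $\cF_{\ad}^{(n)}$ is trivial. Hence $\cF^{(n)}$ is induced from a torsor $\cT$ over $A[t]$ under the center $\bZ$ of $\bG$.

The torsor $\cT$ is constant (cf.~\cite[Lm.~2.4]{CTS}). To see this, subtract a constant torsor, so that $\cT$ has a section over $t=0$. Let $A'$ be any \'etale $A$-algebra over which $\bZ$ is a product of copies of $\gm$ and of groups of roots of unity. Since $A'$ is regular, $A'[t]^\times=A'^\times$ and $\Pic A'[t]=\Pic A'$. The Kummer sequence gives $H^i_{\mathrm{fppf}}(A'[t],\bZ)=H^i_{\mathrm{fppf}}(A',\bZ)$ for $i=0,1$. So our section extends uniquely over $A'[t]$. By uniqueness, these extensions descend to $A[t]$.

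Thus $\cF^{(n)}$ is constant. Its fibers at $0$ and $1$ are those of $\cF$, so $\cF|_{t=0}\simeq\cF|_{t=1}$ is trivial.
\end{proof}

\subsection{Two lemmas}
Let $B$ and $\bH$ be as in Proposition~\ref{pr:Local}, and let $\kappa$ be the residue field of $B$. In the notation of Definition~\ref{def:Iso}, each $\bH_i$ has a non-trivial cocharacter. It is non-trivial on every fiber, because $U_i$ is connected. Together these give a cocharacter $\mu\colon\gm\to\bH$ over $B$ with non-trivial projection to every $\kappa$-simple factor of $\bH_\kappa$.

Let $\bL$ be the centralizer of $\mu$, and let $\bU^\pm$ be the unipotent radicals of the opposite parabolic subgroups defined by $\pm\mu$. By~\cite[Exp.~XXVI, Cors.~2.5 and~5.2]{SGA3}, the schemes $\bU^\pm$ are affine spaces over $B$, and for every field $F\supset\kappa$ we have
\begin{equation}\label{eq:Gauss}
 \bH(F)=\bU^+(F)\,\bU^-(F)\,\bU^+(F)\,\bL(F).
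\end{equation}
Let $\Gamma\subset\bH(\kappa(t))$ be the subgroup generated by $\bU^+(\kappa(t))$ and $\bU^-(\kappa(t))$. The first lemma is a weak form of results of Borel and Tits~\cite[Sect.~6]{BT73}.

\begin{lemma}\label{lm:Cochar}
The subgroup $\Gamma$ is normal. For every cocharacter $\lambda$ of $\bH_\kappa$ there is $n\ge1$ such that $\lambda(t^n)\in\Gamma$.
\end{lemma}

\begin{proof}
The group $\bL(\kappa(t))$ normalizes $\Gamma$ and commutes with $\mu(t)$. By~\eqref{eq:Gauss}, $\Gamma$ is normal and $\mu(t)$ is central modulo $\Gamma$.

Let $S\subset\bH_\kappa$ be a maximal split torus through which $\mu$ factors. We use the relative root system of $S$, see~\cite[Sects.~4--6]{BT65}. Conjugating by an element of $\bH(\kappa)$, we may assume that $\lambda\in X_*(S)$. Consider the subgroup
\[
 \Lambda:=\{\nu\in X_*(S)\colon\nu(t)\in\Gamma\}.
\]
Every element $w$ of the relative Weyl group has a representative in $\bH(\kappa)$. By the previous paragraph, $w\Lambda=\Lambda$ and $\mu-w\mu\in\Lambda$. The irreducible components of the root system correspond to the $\kappa$-simple factors of $\bH_\kappa$, so each contains a root $\alpha$ with $\langle\alpha,\mu\rangle\ne0$. For the reflection $w_\alpha$ we get
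\[
 \langle\alpha,\mu\rangle\alpha^\vee=\mu-w_\alpha\mu\in\Lambda.
\]
The Weyl orbit of $\alpha^\vee$ spans the same rational vector space as all the coroots of its component. Since $\bH_\kappa$ is semisimple, $\Lambda$ spans $X_*(S)\otimes\Q$. Hence it contains a positive multiple of $\lambda$.
\end{proof}

The second lemma is well known, see~\cite[Prop.~9.6]{PSV} and~\cite[Prop.~3.1]{CF}.

\begin{lemma}\label{lm:Rigid}
An $\bH$-torsor over $\P^1_B$ that is trivial over $\P^1_\kappa$ is a pullback from $B$.
\end{lemma}

\begin{proof}
Embed $\bH$ into $\GL_{m,B}$ by the adjoint representation. Over a field, the quotient of $\GL_m$ by a reductive subgroup is affine~\cite{Ric}. \'Etale locally on $B$, our embedding is conjugate to one defined over a field. By descent, $\GL_{m,B}/\bH$ is an affine $B$-scheme.

The vector bundle induced by the torsor is trivial over $\P^1_\kappa$. As $H^1(\P^1_\kappa,\cO)=0$, a basis of it lifts to global sections over $\P^1_B$ by cohomology and base change. By properness, these sections form a basis everywhere. The torsor is therefore the pullback of $\GL_{m,B}\to\GL_{m,B}/\bH$ along a $B$-morphism $\P^1_B\to\GL_{m,B}/\bH$. The target is affine, so this morphism factors through $\Spec B$.
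\end{proof}

\subsection{Proof of Proposition~\ref{pr:Local}}
We use the following classification, due to Grothendieck, Harder, and Raghunathan--Ramanathan. A generically trivial torsor over $\P^1_\kappa$ under a reductive $\kappa$-group is induced from the $\gm$-torsor $\cO(1)$ by a cocharacter. See~\cite[Thm.~3.8 and Cor.~3.10(a)]{Gil}, and also~\cite{Ans}.

Let $B\langle t\rangle$ be the localization of $B[t]$ at all monic polynomials. The reduction map $B\langle t\rangle\to\kappa(t)$ is surjective and the $\bU^\pm$ are affine spaces. Hence every element of $\Gamma$ lifts to $\bH(B\langle t\rangle)$.

By assumption, $\cF$ has a section over $B\langle t\rangle$. Any such section $\sigma$ is defined over $B[t]_h$ for a monic $h$. Using $\sigma$, we glue $\cF$ to the trivial torsor over $\P^1_B-\{h=0\}$. This gives an extension $\cF_\sigma$ of $\cF$ to $\P^1_B$, of which $\sigma$ is a section near infinity.

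Fix one $\sigma$, and let $\bar\sigma\in\cF(\kappa(t))$ be its reduction. Apply the classification to the closed fiber of $\cF_\sigma$. It gives a section $a\in\cF(\kappa[t])$, an element $b\in\bH(\cO_{\P^1_\kappa,\infty})$, and a cocharacter $\lambda$ of $\bH_\kappa$ such that
\[
 \bar\sigma\,b=a\,\lambda(t).
\]
Pull back $\cF$, $\sigma$, $a$, and $b$ along $t\mapsto t^n$, with $n$ as in Lemma~\ref{lm:Cochar}. This replaces $\lambda$ with $n\lambda$. We may thus assume that $\lambda(t)\in\Gamma$, and we have to show that $\cF$ itself is constant.

Since $\Gamma$ is normal, $b\lambda(t)^{-1}b^{-1}$ lies in $\Gamma$ and lifts to some $\gamma\in\bH(B\langle t\rangle)$. The section $\sigma':=\sigma\gamma$ satisfies
\[
 \bar\sigma'\,b=\bar\sigma\,b\,\lambda(t)^{-1}=a.
\]
On the closed fiber of $\cF_{\sigma'}$, the left-hand side is regular at infinity and the right-hand side is regular on $\A^1_\kappa$. So this fiber has a global section. By Lemma~\ref{lm:Rigid}, $\cF_{\sigma'}$ is a pullback from $B$, and its restriction $\cF$ is constant. \qed

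\medskip
This completes the proof of Theorem~\ref{th:Horrocks}, and with it the proof of Theorem~\ref{th:Main}.

\end{document}
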